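\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\bE{{\mathbb E}}
\def\bH{{\mathbb H}}
\def\bP{{\mathbb P}}
\def\cD{{\mathscr D}}
\def\cH{{\mathscr H}}
\def\cK{{\mathscr K}}
\def\cM{{\mathscr M}}
\def\cO{{\mathscr O}}
\def\cR{{\mathscr R}}
\def\Coker{\operatorname{Coker}}
\def\Ker{\operatorname{Ker}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Res{\operatorname{Res}}
\def\reg{\mathrm{reg}}
\def\NF{\mathrm{NF}}
\def\MHS{\mathrm{MHS}}
\def\Lrat{\Lambda^1(X)_{\mathrm{rat}}}
\def\lra{\longrightarrow}
\def\ot{\otimes}
\def\wt#1{\widetilde{#1}}
\def\ol#1{\overline{#1}}

\begin{document}
\title{A short proof of Asakura's formula for the regulator
on $K_1$ of a fibration of curves}
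\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a smooth projective surface over $\C$. The weight two part of
$K_1(X)_\Q$ is the motivic cohomology group $H^3_\cM(X,\Q(2))$. Beilinson's
regulator
\[
\reg:H^3_\cM(X,\Q(2))\lra H^3_\cD(X,\Q(2))
\]
sends its elements to functionals on $F^1H^2(X,\C)$, taken modulo periods.
Suppose that $X$ is fibered over a curve, with a section, and that some fiber is
{\it semistable} (reduced, with only nodes) and {\it totally degenerate} (all
components are rational). Asakura constructed an open set $X^o\subset X$ and a
space $\Lrat$ of rational 2-forms which are regular on $X^o$. He proved that the
regulator of an element supported on singular fibers in $X^o$ is obtained by
integrating these forms over Lefschetz thimbles, with no correction term
(\cite{A} Theorem 4.1). We give a short proof of this theorem in its full
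generality (Theorem \ref{main}).

\medskip

For a 2-form which is holomorphic on all of $X$, such a formula follows at once
from Levine's description of the regulator (\cite{Le}, \cite{KLM}). This is the
transcendental regulator studied in \cite{dAM} and \cite{CDKL}. The difficulty
is that the forms in $\Lrat$ have poles. The proof in \cite{A} regards the
regulator as an extension of mixed Hodge structures and shows, by a computation
with \v{C}ech cocycles, that each form defines a class in $F^1$ of a relative de
Rham cohomology group. The later accounts in the appendix of \cite{AO} and in
\cite{AY} \S 3 rest on the same statement (\cite{A} Theorem 3.12, \cite{AO}
Lemma 7.3).

We remove the poles instead. We show that a form $\omega\in\Lrat$ differs on
$X^o$ from a closed smooth form of type $(2,0)+(1,1)$ on $X$ by $d\beta$, with
$\beta$ of type $(1,0)$. Multiplying $\beta$ by a cut-off function gives a test
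form for Levine's formula which equals $\omega$ wherever it is integrated
(Theorem \ref{cutoff}). No relative de Rham cohomology or cocycle computation is
needed. The auxiliary steps also become more elementary. The residue theorem on
$\bP^1$ replaces the limit Hodge structure and the local invariant cycle theorem
(Lemma \ref{degenerate}). The thimbles are identified as the kernel of the
projection to the base, which avoids the semisimplicity theorem (Proposition
\ref{thimble}).

The definitions and the main theorem are Asakura's, and the auxiliary statements
of \S\ref{fib-sect} largely have counterparts in \cite{A}. The idea of discarding
logarithmic poles by Zariski's lemma is also his (\cite{A} Lemma 3.14). No result
of \cite{A}, \cite{AO} or \cite{AY} is assumed. We use Levine's formula, textbook
facts on fibered surfaces \cite{BHPV}, and the basic Hodge theory of smooth
varieties \cite{De}.

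\medskip

We recall Levine's formula in \S\ref{reg-sect}, treat the rational 2-forms and
the thimbles in \S\ref{fib-sect}, and state and prove the main theorem in
\S\ref{main-sect}.

\section{Regulator map on $H^3_\cM(X,\Q(2))$}\label{reg-sect}
Varieties are over $\C$. Chains and homology groups have coefficients in $\Q$.
Sheaves are algebraic unless stated otherwise, and $\wt Z$ is the normalization
of a curve $Z$.

Let $X$ be a smooth projective surface, and identify $H^2(X,\Q(2))$ with
$H_2(X)$. Let $N\subset H_2(X)$ be spanned by classes of curves, and let
$H^2(X)_N\subset H^2(X,\C)$ be its annihilator. For a Hodge structure $M$ of
weight $-2$ one has $\Ext^1_\MHS(\Q,M)=M_\C/(F^0M_\C+M)$ (\cite{Ca}). Therefore
\begin{equation}\label{ext}
\Ext^1_\MHS(\Q,H^2(X,\Q(2))/N)\cong
\Coker[H_2(X)\to\Hom(F^1H^2(X)_N,\C)].
\end{equation}
For $N=0$ this group is $H^3_\cD(X,\Q(2))$. Passing to the quotient by $N$
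amounts to restricting functionals.

Let $D=\bigcup Z_i\subset X$ be a curve. The group $H^3_{\cM,D}(X,\Q(2))$
consists of the rational multiples of sums $\xi=\sum[h_i,Z_i]$, where
$h_i\in\C(Z_i)^\times$ and $\sum\mathrm{div}(h_i)=0$ on $X$. Put
\[
\gamma_\xi:=\sum_i h_i^{-1}[-\infty,0],
\]
oriented from the zeros to the poles; a constant $h_i$ contributes nothing. This
1-cycle on $D$ is Poincar\'e dual to $(dh_i/h_i)_i$ away from finitely many
points. Its class is $\reg_D(\xi)\in H^3_D(X,\Q(2))\cong H_1(D)$.

By a {\it test form} we mean a closed $C^\infty$ form of type $(2,0)+(1,1)$
defined on all of $X$. The classes of test forms make up $F^1H^2(X,\C)$.

\begin{thm}[Levine \cite{Le}; see \cite{KLM} Example 4.5]\label{levine}
Let $\Gamma$ be a piecewise smooth $2$-chain in $X$ with
$\partial\Gamma=\gamma_\xi$. For a test form $\alpha$, the number
\begin{equation}\label{levine-eq}
\frac{1}{2\pi\sqrt{-1}}\sum_i\int_{\wt Z_i}\log(h_i)\,\alpha+\int_\Gamma\alpha
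\qquad(\mbox{principal branch of }\log)
\end{equation}
depends only on the class of $\alpha$. The resulting functional on
$F^1H^2(X,\C)$ represents $\reg(\xi)$.
\end{thm}

Sign conventions vary in the literature. As in \cite{A} (2.9), we normalize the
duality isomorphisms so that a chain bounding $\reg_D(\xi)$ enters with
coefficient $+1$.

\section{Cohomology of the fibration and rational 2-forms}\label{fib-sect}

\subsection{Notation}\label{notation-sect}
Let $f:X\to C$ be a surjective morphism from a smooth projective surface to a
smooth projective curve, with a section $e$. Its general fiber is a connected
curve of genus $g>0$. We assume throughout that $f$ has a totally degenerate
semistable fiber.
\begin{itemize}
\item
$W$ denotes a nonempty Zariski open subset of $C$, and $X_W:=f^{-1}(W)$.
\item
$T\subset C$ is a finite set containing the critical values of $f$; in
particular $T\ne\emptyset$. We put $Y:=f^{-1}(T)_{\mathrm{red}}$ and
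$U:=X\setminus Y$.
\item
$\NF^B(X_W)\subset H_2(X_W)$ is spanned by $e_*H_2(W)$ and the components of the
fibers over $W$. We put $\NF(X):=\NF^B(X)$ and write
$H^2(X)_0\subset H^2(X,\C)$ for its annihilator.
\end{itemize}

{\it Zariski's lemma} (\cite{BHPV} III (8.2)) says that a linear combination of
the components of a fiber which is orthogonal to each of them is a multiple of
the fiber. It implies that the intersection form on $\NF(X)$ is nondegenerate.
Indeed, an element of the radical is orthogonal to a fiber, so it does not
involve $e(C)$. It is then a multiple of the fiber class, and it is zero because
it is orthogonal to $e(C)$. Hence
\begin{equation}\label{decomp}
H^2(X,\C)=H^2(X)_0\oplus\NF(X)_\C.
\end{equation}

\begin{lem}\label{surj}
The map $H_2(X_W)\to H_2(X)/\NF(X)$ is surjective. Dually,
$H^2(X)_0\to H^2(X_W,\C)$ is injective.
\end{lem}
\begin{proof}
In the exact sequence
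\[
H_2(X_W)\lra H_2(X)\lra H_2(X,X_W)\cong H^2(X\setminus X_W,\Q),
\]
the second map takes intersection numbers with the components of the omitted
fibers. So the image of the first map contains the orthogonal complement of
$\NF(X)$. Now apply \eqref{decomp}.
\end{proof}

\subsection{The canonical extension}\label{can-sect}
As in \cite{A}, the objects of \S\ref{can-sect} and \S\ref{rat-sect} are defined
after blowing up the points at which $Y$ fails to have normal crossings. This
changes neither $U$ nor the semistable fibers. We assume for now that $Y$ has
normal crossings, and return to an arbitrary $X$ in Proposition \ref{key}.

The line bundle $L=\Omega^1_{X/C}(\log Y)$ is defined by the exact sequence
\begin{equation}\label{cotangent}
0\lra f^*\Omega^1_C(\log T)\lra\Omega^1_X(\log Y)\lra L\lra0.
\end{equation}

\begin{lem}\label{free}
The sheaves $R^if_*\cO_X$ and $R^if_*L$ are locally free for all $i$, and hence
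commute with base change.
\end{lem}
\begin{proof}
For $\cO_X$ this is standard (\cite{BHPV} III \S 11). The fibers are connected
and $Y$ is reduced, so $f_*\cO_X\to f_*\cO_Y$ is onto. Thus $R^if_*\cO_X(-Y)$ is
a subsheaf of $R^if_*\cO_X$, and it is locally free. Since
$L=\omega_{X/C}(Y-f^*T)$, relative duality (\cite{BHPV} III \S 12) identifies
$R^if_*L$ with the dual of $\cO_C(T)\ot R^{1-i}f_*\cO_X(-Y)$.
\end{proof}

Deligne's canonical extension is $\cH_e:=R^1f_*[\cO_X\to L]$. It has the
subbundle $\cH_e^{1,0}=f_*L$ and the quotient $\cH_e^{0,1}=R^1f_*\cO_X$, both of
rank $g$. On $\cH_e^{1,0}$, the Gauss--Manin connection $\nabla$ is the
connecting homomorphism of
\begin{equation}\label{complexes}
0\to f^*\Omega^1_C(\log T)\ot[\cO_X\to L][-1]\to\Omega^{\geq1}_X(\log Y)
\to L[-1]\to0.
\end{equation}
Projecting \eqref{complexes} onto its terms of degree one, we see that the
induced linear map
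\[
\ol\nabla:\cH_e^{1,0}\lra\Omega^1_C(\log T)\ot\cH_e^{0,1}
\]
is, up to sign, the connecting homomorphism of \eqref{cotangent}. Let
$C^o\subset C$ be the largest open set on which $\ol\nabla$ is bijective, and put
$X^o:=f^{-1}(C^o)$.

\begin{lem}\label{degenerate}
If $E=f^{-1}(P)$ is totally degenerate and semistable, then $P\in C^o$. In
particular $C^o\cap T\neq\emptyset$, and $\ol\nabla$ is an injective map of
sheaves on $C$.
\end{lem}
\begin{proof}
It suffices to show that the fiber of $\ol\nabla$ at $P$ is injective. By Lemma
\ref{free}, this map is the connecting homomorphism of the restriction of
\eqref{cotangent} to $E$. So we must show that every global section $\theta$ of
$\Omega^1_X(\log Y)|_E$ has image $\ol\theta=0$ in $L|_E$.

Let $Z_i$ be the components of $E$. The residue of $\theta$ along $Z_i$ is a
regular function on $\wt Z_i\cong\bP^1$, hence a constant $c_i$. The section
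$\ol\theta$ gives a 1-form on $\wt Z_i$ with at most simple poles over the nodes.
At a node write $f=xy$, with branches $\{y=0\}\subset Z_i$ and
$\{x=0\}\subset Z_j$. If $\theta=u\,dx/x+v\,dy/y$, then $\ol\theta=(u-v)\,dx/x$,
whose residue on $\wt Z_i$ is $c_j-c_i$. The residue theorem and $E\cdot Z_i=0$
give
\[
0=\sum_j(c_j-c_i)\,Z_j\cdot Z_i=\Bigl(\sum_jc_jZ_j\Bigr)\cdot Z_i
\quad\mbox{for all }i.
\]
By Zariski's lemma all the $c_j$ are equal. So $\ol\theta$ has no poles on any
$\wt Z_i\cong\bP^1$, and it vanishes there. Since $E$ is reduced, $\ol\theta=0$.
\end{proof}

\subsection{The space $\Lrat$}\label{rat-sect}
Consider the complex, in degrees $0$ and $1$,
\[
\cK:=[\cH_e^{1,0}\overset{\nabla}{\lra}\Omega^1_C(\log T)\ot\cH_e].
\]
Let $\bH^2(X_W,\Omega_X^{\geq1}(\log Y))_0$ denote the space of classes which
vanish on a general fiber.

\begin{lem}[cf.\ \cite{SZ} \S 5, \cite{A} Theorem 3.6]\label{leray}
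\begin{enumerate}
\item[\rm(1)] Every closed regular $1$-form $\theta$ on $X_W$ satisfies
$\theta=f^*e^*\theta$.
\item[\rm(2)] The sequence \eqref{complexes} induces isomorphisms
\[
\bH^1(W,\cK)\cong\bH^2(X_W,\Omega_X^{\geq1}(\log Y))_0
\]
which are compatible with restriction to smaller $W$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\cR^q:=R^qf_*\Omega^{\geq1}_X(\log Y)$, so that $\cR^0=0$. By Lemma
\ref{degenerate}, $\nabla$ is injective on $\cH_e^{1,0}$. Hence $\cK$ is
quasi-isomorphic to $(\Coker\nabla)[-1]$, and the long exact sequence of
\eqref{complexes} breaks up into
\[
\cR^1=\Omega^1_C(\log T),\qquad 0\lra\Coker\nabla\lra\cR^2\lra R^1f_*L.
\]
The first equality gives (1) over $W\setminus T$, and hence over $W$ by density.
It also gives $H^1(W,\cR^1)=0$, because either $W$ is affine, or $W=C$ and
$T\neq\emptyset$. So the Leray spectral sequence yields
$\bH^2(X_W,\Omega_X^{\geq1}(\log Y))=H^0(W,\cR^2)$. At a general point, the map
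$\cR^2\to R^1f_*L$ is restriction to the fiber. As $R^1f_*L$ is locally free, the
classes vanishing on a general fiber form $H^0(W,\Coker\nabla)=\bH^1(W,\cK)$.
\end{proof}

The proof of (1) takes place on $U$, so (1) holds whether or not $Y$ has normal
crossings. We apply (2) twice. For $W=C$, the right side is the space
$F^1H^2(U)_0$ of classes in $F^1H^2(U,\C)$ which vanish on a general fiber
(\cite{De} 3.2.13). Over $W=C^o$, the bijectivity of $\ol\nabla$ says that
\[
f_*\Omega^2_X(\log Y)=\Omega^1_C(\log T)\ot\cH_e^{1,0}\lra\Coker\nabla
\]
is an isomorphism. We obtain Asakura's map
\[
\Theta:F^1H^2(U)_0\cong\bH^1(C,\cK)\lra\bH^1(C^o,\cK)\cong
H^0(X^o,\Omega^2_X(\log Y)).
\]
By Lemma \ref{leray} it is characterized as follows:
\begin{equation}\label{theta}
\parbox{0.8\textwidth}{$\Theta(u)$ is the unique logarithmic 2-form on $X^o$
which has the same class as $u$ in $\bH^2(X^o,\Omega_X^{\geq1}(\log Y))$.}
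\end{equation}
The space of rational 2-forms of \cite{A} \S 3.4 is the part of the image of
$\Theta$ with no residue along $Y$:
\[
\Lrat:=\Theta\bigl(\Ker[\Res:F^1H^2(U)_0\to H_1(Y,\C)]\bigr).
\]
For $a\in F^1H^2(X)_0\subset\bH^2(X,\Omega_X^{\geq1})$ we put
$\omega_a:=\Theta(a|_U)$.

\begin{prop}\label{key}
The following hold whether or not $Y$ has normal crossings.
\begin{enumerate}
\item[\rm(1)] The form $\omega_a$ is regular on $X^o$, and it has the same class
as $a$ in $\bH^2(X^o,\Omega_X^{\geq1})$.
\item[\rm(2)] The map $a\mapsto\omega_a$ is an isomorphism
$F^1H^2(X)_0\to\Lrat$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose first that $Y$ has normal crossings.

(1) Let $\ol a$ be the image of $a$ in the last term of the exact sequence
\[
H^0(X^o,\Omega_X^2)\lra\bH^2(X^o,\Omega_X^{\geq1})\lra H^1(X^o,\Omega^1_X).
\]
It suffices to prove $\ol a=0$. For then $a|_{X^o}$ is the class of a regular
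2-form, which is $\omega_a$ by the uniqueness in \eqref{theta}.

Let $Z_i$ be the components of $Y\cap X^o$, and consider on $X^o$ the residue
sequence
\[
0\lra\Omega^1_X\lra\Omega^1_X(\log Y)\lra\bigoplus_i\cO_{\wt Z_i}\lra0.
\]
By \eqref{theta}, $a|_{X^o}$ is the class of a 2-form in the logarithmic complex,
so $\ol a$ vanishes in $H^1(X^o,\Omega^1_X(\log Y))$. Hence $\ol a$ is the cycle
class of a divisor $Z=\sum c_iZ_i$ with $c_i\in\C$. Since $a$ vanishes on each
$Z_i$, we have $Z\cdot Z_i=0$ for all $i$. By Zariski's lemma $Z$ is a
combination of whole fibers, so $\ol a=f^*b$ with $b\in H^1(C^o,\Omega^1_C)$.
Finally $b=e^*\ol a=0$, since $a$ vanishes on $e(C)$.

(2) The class $a|_U$ has no residue, so $\omega_a\in\Lrat$. Injectivity follows
from (1) and Lemma \ref{surj}. Let $u\in F^1H^2(U)_0$ have no residue. By the
localization sequence and the strictness of the Hodge filtration (\cite{De}
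2.3.5), $u$ extends to a class in $F^1H^2(X,\C)$. Write this class as $a+n$
according to \eqref{decomp}. Since $n$ has type $(1,1)$, we have
$a\in F^1H^2(X)_0$. Since $n$ vanishes on a general fiber, it does not involve
$e(C)$, and so it is a combination of components of $Y$. Thus $u=a|_U$.

In general, let $\pi:X'\to X$ be the blow-up on which $\Theta$ is defined. The
exceptional curves lie in fibers, so $\pi^*:H^2(X)_0\to H^2(X')_0$ is an
isomorphism. This gives (2). Since $\pi_*\Omega^1_{X'}=\Omega^1_X$, the Leray
spectral sequence shows that $H^1(X^o,\Omega_X^1)$ injects into
$H^1(\pi^{-1}X^o,\Omega^1_{X'})$. So $\ol a=0$ again, and (1) follows as before.
\end{proof}

\begin{thm}\label{cutoff}
Let $K\subset X^o$ be compact. Every $a\in F^1H^2(X)_0$ is represented by a test
form on $X$ which equals $\omega_a$ on a neighborhood of $K$.
\end{thm}
\begin{proof}
Let $\alpha_0$ be any test form representing $a$. In the analytic topology, the
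smooth forms of types $(p,q)$ with $p\geq1$ give a fine resolution of
$\Omega_X^{\geq1}$. So Proposition \ref{key} (1) provides a smooth $(1,0)$-form
$\beta$ on $X^o$ with
\[
\alpha_0|_{X^o}=\omega_a+d\beta.
\]
Choose a smooth function $\rho$ with compact support in $X^o$ which equals $1$
near $K$. Then $\rho\beta$ extends by zero to a smooth $(1,0)$-form on $X$, and
$\alpha_0-d(\rho\beta)$ is the required test form.
\end{proof}

\subsection{Lefschetz thimbles}\label{thimble-sect}
Put $V:=X_W$. Take a path in $W$ whose interior avoids $T$, and a 1-cycle in the
fiber over an interior point. Transporting the cycle along the path sweeps out a
2-chain with boundary in the two end fibers. Such a chain is a {\it Lefschetz
thimble}. For $A\subset W\cap T$ and $D=f^{-1}(A)$, let
$\bE(V,D;\Q)\subset H_2(V,D)$ be spanned by the thimbles whose paths begin and
end in $A$. Put
\[
\bE(V,\Q):=\Ker[\partial:\bE(V,Y\cap V;\Q)\to H_1(Y\cap V)].
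\]

\begin{prop}\label{thimble}
Suppose that $A:=W\cap T$ is nonempty, and put $D:=f^{-1}(A)$. Then
$\bE(V,\Q)\cong H_2(V)/\NF^B(V)$, and $\partial:\bE(V,D;\Q)\to H_1(D)$ is
surjective.
\end{prop}
\begin{proof}
We first show that $\bE(V,D;\Q)$ is the kernel of
\[
f_*:H_2(V,D)\lra H_2(W,A)=H_2(W).
\]
Let $N$ be a union of small disjoint discs around the points of $A$. The tube
$f^{-1}(N)$ deformation retracts onto $D$; this retraction is how a thimble is
continued into a singular fiber. By excision, $H_2(V,D)$ is the relative homology
of the fiber bundle given by $f$ over the pair $(W\setminus A,N\setminus A)$.
Consider its Leray--Serre spectral sequence
\[
E^2_{pq}=H_p(W\setminus A,N\setminus A;H_q(f^{-1}(s))).
\]
Up to homotopy, $W\setminus A$ is obtained from $N\setminus A$ by attaching cells
of positive dimension. So $E^2_{02}=0$, and $E^2_{11}$ is generated by paths with
ends in $N\setminus A$ which carry a 1-cycle of the fiber. Hence
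$\Ker f_*=E^\infty_{11}$ is generated by thimbles. Conversely, a thimble lies
over a path, so $f_*$ kills it.

The section splits $f_*$, and we get
\[
H_2(V,D)=\bE(V,D;\Q)\oplus e_*H_2(W).
\]
The map $\partial$ kills the second summand. Taking its kernel, we find that
$H_2(V)$ modulo the image of $H_2(D)$ is $\bE(V,\Q)\oplus e_*H_2(W)$. This is the
first assertion, because $H_2(D)$ and $e_*H_2(W)$ span $\NF^B(V)$. Taking its
image, we find
\[
\partial\,\bE(V,D;\Q)=\Ker[H_1(D)\to H_1(V)].
\]
It remains to see that $H^1(V,\C)\to H^1(D,\C)$ is zero. As for any smooth
variety, $H^1(V,\C)=F^1+\ol{F^1}$, and $F^1$ consists of classes of closed
regular 1-forms (\cite{De} 3.2.13--3.2.15). By Lemma \ref{leray} (1) these forms
come from $W$, so their classes vanish on $D$.
\end{proof}

\section{The formula for the regulator}\label{main-sect}
A regular 2-form on $X^o$ is closed and pulls back to zero on every curve. It can
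therefore be integrated over classes in $H_2(X^o)/\NF^B(X^o)$, and over classes
in $H_2(X^o,D)$ for a curve $D\subset X^o$.

\begin{thm}[\cite{A} Theorem 4.1]\label{main}
Let $f:X\to C$ be as in \S\ref{notation-sect}, with a totally degenerate
semistable fiber. Consider the period map
\[
\Phi:\bE(X^o,\Q)\cong H_2(X^o)/\NF^B(X^o)\lra\Hom(\Lrat,\C),\quad
\Phi(\Delta)(\omega)=\int_\Delta\omega.
\]
\begin{enumerate}
\item[\rm(1)] The map $a\mapsto\omega_a$ induces an isomorphism
\[
\Ext^1_\MHS(\Q,H^2(X,\Q(2))/\NF(X))\cong\Coker(\Phi).
\]
\item[\rm(2)] Let $D\subset X^o$ be any union of singular fibers, and let
$\xi\in H^3_{\cM,D}(X,\Q(2))$. There exists $\Gamma\in\bE(X^o,D;\Q)$ with
$\partial\Gamma=\reg_D(\xi)$, and for every such $\Gamma$,
\[
\reg(\xi)=\left[\omega\longmapsto\int_\Gamma\omega\right]
\quad\mbox{in }\Coker(\Phi).
\]
\end{enumerate}
\end{thm}
\begin{proof}
The isomorphism in the definition of $\Phi$ is Proposition \ref{thimble} for
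$W=C^o$, which applies by Lemma \ref{degenerate}.

(1) Take $N=\NF(X)$ in \eqref{ext}. By Lemma \ref{surj} we may replace $H_2(X)$
there by $H_2(X^o)$. By Proposition \ref{key}, the map $a\mapsto\omega_a$
identifies $F^1H^2(X)_0$ with $\Lrat$, and
$\langle\Delta,a\rangle=\int_\Delta\omega_a$ for $\Delta\in H_2(X^o)$. So the
right side of \eqref{ext} is $\Coker(\Phi)$.

(2) We may assume $D\neq\emptyset$ and, after scaling, $\xi=\sum[h_i,Z_i]$.
Proposition \ref{thimble} for $W=(C^o\setminus T)\cup f(D)$ shows that $\Gamma$
exists. Represent any such $\Gamma$ by a chain in $X^o$. After adding a 2-chain
in $D$, which changes no integral of a regular 2-form, its boundary is exactly
$\gamma_\xi$.

Let $a\in F^1H^2(X)_0$. By Theorem \ref{cutoff}, $a$ is represented by a test
form $\alpha$ which equals $\omega_a$ near $D$ and near the support of $\Gamma$.
Being a holomorphic 2-form near $D$, it pulls back to zero on each $\wt Z_i$. The
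logarithmic terms in \eqref{levine-eq} therefore vanish. By Theorem \ref{levine},
$\reg(\xi)$ is represented on $F^1H^2(X)_0$ by the functional
\[
a\longmapsto\int_\Gamma\alpha=\int_\Gamma\omega_a.\qedhere
\]
\end{proof}

\begin{thebibliography}{BHPV}
\bibitem[A]{A} M. Asakura, {\it A formula for Beilinson's regulator map on $K_1$
of a fibration of curves having a totally degenerate semistable fiber},
arXiv:1310.2810.

\bibitem[AO]{AO} M. Asakura and N. Otsubo, {\it CM periods, CM regulators and
hypergeometric functions, I}, Canad. J. Math. {\bf 70} (2018); arXiv:1503.07962.

\bibitem[AY]{AY} M. Asakura and T. Yabu, {\it Explicit logarithmic formulas of
special values of hypergeometric functions ${}_3F_2$}, arXiv:1906.02878.

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven,
{\it Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[Ca]{Ca} J. Carlson, {\it Extensions of mixed Hodge structures},
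Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers 1979, Sijthoff and Noordhoff,
1980, 107--127.

\bibitem[CDKL]{CDKL} X. Chen, C. Doran, M. Kerr and J. Lewis, {\it Normal
functions, Picard--Fuchs equations, and elliptic fibrations on K3 surfaces},
J. Reine Angew. Math. {\bf 721} (2016); arXiv:1108.2223.

\bibitem[dAM]{dAM} P. L. del Angel and S. M\"uller-Stach, {\it The transcendental
part of the regulator map for $K_1$ on a mirror family of K3 surfaces}, Duke
Math. J. {\bf 112} (2002); arXiv:math/0008207.

\bibitem[De]{De} P. Deligne, {\it Th\'eorie de Hodge II}, Publ. Math. IH\'ES
{\bf 40} (1971), 5--57.

\bibitem[KLM]{KLM} M. Kerr, J. Lewis and S. M\"uller-Stach, {\it The Abel--Jacobi
map for higher Chow groups}, Compos. Math. {\bf 142} (2006), 374--396;
arXiv:math/0409116.

\bibitem[Le]{Le} M. Levine, {\it Localization on singular varieties}, Invent.
Math. {\bf 91} (1988), 423--464.

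\bibitem[SZ]{SZ} J. Steenbrink and S. Zucker, {\it Variation of mixed Hodge
structure I}, Invent. Math. {\bf 80} (1985), 489--542.
\end{thebibliography}

\end{document}
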